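\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\title{Convergence rates of greedy low-rank approximations\\ of parametric elliptic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The progressive proper generalized decomposition (PGD) approximates a parameter-dependent solution by adding one energy-minimizing rank-one term at a time. For parametric diffusion equations its known rates are those of a generic greedy algorithm, slower than $n^{-1/5}$, however fast the Kolmogorov widths decay. We show that the corrections propagate regularity, and derive rates that reflect the structure of the problem. For coefficients that are piecewise constant on a polygonal partition of a planar domain, the error is $O(\exp(-cn^{1/3}(\log n)^{-2/3}))$ for any number of subdomains, any contrast and any load in $H^{-1}$. For smooth coefficients in the plane, the method attains the optimal Sobolev rates of all orders, even with infinitely many parameters. For general affine problems we bound the error by the widths of ordered products of the operators. This bound changes from subexponential to algebraic at the growth exponent $2$, and it is sharp for the weak form of the algorithm.
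\end{abstract}

\section{Introduction}

Many reduced models for a parameter-dependent PDE approximate the solution map $y\mapsto u(y)$, with values in a Hilbert space $V$, by sums
\begin{equation}\label{sep}
u_n(y)=\sum_{k=1}^n v_k\,\phi_k(y),\qquad v_k\in V .
\end{equation}
The smallest possible error is measured by the Kolmogorov widths of the solution set or, in mean square, by the singular values of $u$. For diffusion problems with $d$ parameters, polynomial expansions \cite{CDS} bound these by $\exp(-cn^{1/d})$. Bachmayr and Cohen \cite{BC} showed that piecewise constant coefficients allow more: the exponent improves to $1/(d-1)$, and to $1$ for a $2\times2$ checkerboard. Such bounds are inherited by POD and by greedy reduced bases \cite{BCDDPW}.

A third widely used method, the \emph{proper generalized decomposition} (PGD) \cite{AMCK,No}, needs neither snapshots nor a polynomial basis. In its basic progressive form it computes the terms of \eqref{sep} one after the other, directly from the equation, and never revises them. The question of this work is whether this procedure also profits from low-rank approximability.

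We consider the problems
\begin{equation}\label{pde}
-\dv\bigl(a(y)\nabla u(y)\bigr)=f\ \text{ in } D\subset\R^m,\qquad a(y)=\bar a-\sum_{i=1}^d y_i\psi_i,\quad y\in U:=[-1,1]^d,
\end{equation}
with homogeneous Dirichlet conditions and $0<r\le a(y)\le R$ for $y\in U$. Equip $V=H^1_0(D)$ with the inner product $\int_D\bar a\nabla v\cdot\nabla v'$, define $B_i$ by $\langle B_iv,v'\rangle=\int_D\psi_i\nabla v\cdot\nabla v'$, and let $g\in V$ represent $f$. Then \eqref{pde} reads
\begin{equation}\label{op}
A(y)u(y)=g,\qquad A(y)=I-\sum_{i=1}^d y_iB_i,\qquad \sup_{y\in U}\Bigl\lVert\sum_{i=1}^d y_iB_i\Bigr\rVert\le\rho<1,
\end{equation}
with self-adjoint $B_i$. The main example is the piecewise constant case
\begin{equation}\label{pwc}
\bar a=1,\qquad \psi_i=\theta\chi_{D_i},\qquad 0<\theta<1,
\end{equation}
for a partition $\{D_1,\dots,D_d\}$ of $D$.

Let $\mu$ be any probability measure on $U$ and $Y=L^2(U,\mu)$. On $L^2(U,V)=V\otimes Y$ we use the norm $\norm{e}$ and the equivalent energy norm $\norm e_A=\langle Ae,e\rangle^{1/2}$, and we write $e[\phi]=\int_U e\,\phi\,d\mu\in V$. The largest decrease of the energy by a rank-one correction is
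\[
\gamma(e)^2:=\norm e_A^2-\inf_{v\in V,\,\phi\in Y}\norm{e-v\otimes\phi}_A^2 .
\]
We call \eqref{sep}, normalized by $\norm{\phi_n}_Y=1$, a \emph{PGD sequence} if for some $t\in\,]0,1]$ the errors $e_n=u-u_n$ satisfy, for all $n\ge1$,
\begin{gather}
\norm{e_n}_A^2\le\norm{e_{n-1}}_A^2-t^2\gamma(e_{n-1})^2,\label{G}\\
(Ae_n)[\phi_n]=0 .\label{S}
\end{gather}
The \emph{exact} PGD, in which each term minimizes the energy, is the case $t=1$. The case $t<1$ is a weak greedy algorithm \cite{Te}. Condition \eqref{S} says that $v_n$ is optimal for the given $\phi_n$, which is true whenever the usual alternating iteration ends with a spatial solve.

The exact PGD is well defined and converges \cite{LLM,CEL,FN,ABCCM}. In finite dimensions it converges linearly, with a factor that depends on the dimension \cite{CEL}. For \eqref{pde} itself, the only rates we know of follow, as in \cite{LLM}, from the theory of the pure greedy algorithm. This gives $n^{-1/6}$ \cite{DT} and at best $n^{-\alpha}$ with $\alpha\approx0.182$, which cannot be improved for general dictionaries \cite{KS}. The analysis of rates for parametric problems is left to future work in \cite{ABCCM}. A different variable-separation scheme is analyzed in \cite{CLYZ}. The difficulty with the PGD is that each correction may increase the rank of the error, so that the singular values of $u$ say little about $e_n$.

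Our main observation is that \eqref{S} limits the growth of stronger norms of $e_n$: one step can increase their square only by the square of a commutator. This has the following consequences, none of which restricts the contrast.
\begin{itemize}
\item[(i)] For \eqref{pwc} on any polygonal partition in the plane and any $f\in H^{-1}(D)$,
\[
\norm{u-u_n}\lesssim\exp\bigl(-cn^{1/3}(\log n)^{-2/3}\bigr)
\]
(Theorem \ref{thm:poly}). The exponent does not depend on $d$. For $d\ge4$, the bound is better than the one for polynomial expansions.
\item[(ii)] For smooth coefficients in the plane and $u\in L^2(U,H^{k+1})$, the PGD attains the optimal rate $n^{-k/2}$ for every $k$, also when $d=\infty$ (Theorem \ref{thm:smooth}). For smooth inclusions in $\R^3$ it converges faster than any power of $n$ (Theorem \ref{thm:incl}).
\item[(iii)] If the suitably scaled products $B_{i_k}\cdots B_{i_1}g$ have widths $O(\exp(-cn^{1/p}))$, the error is $O(\exp(-cn^{(2-p)/(2+p)}))$ for $p<2$, and $O(n^{-s})$ whenever $s(p-2)<1$ for $p\ge2$ (Theorem \ref{thm:main}). Both exponents are sharp for weak PGD sequences (Theorem \ref{thm:lower}).
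\end{itemize}
The lower bounds use $t<1$ and operators constructed for the purpose. We do not know whether they hold for the exact PGD.

Section 2 contains the basic estimates, and Section 3 the general theorem. Smooth data are treated in Section 4 and polygonal partitions in Section 5. The lower bounds are proved in Section 6. Constants may depend on the problem and on $t$, but not on $n$.

\section{Basic estimates for rank-one corrections}

In this section $V$ is any separable real Hilbert space. We allow $g\in L^2(U,V)$, and $d=\infty$ provided that $\sum_i\norm{B_i}<\infty$. For $\norm\phi_Y=1$, the $A$-orthogonal projection onto $V\otimes\phi$ is
\begin{equation}\label{Q}
Q_\phi e=\bigl(A(\bar y)^{-1}(Ae)[\phi]\bigr)\otimes\phi,\qquad \bar y=\int_U y\,\phi(y)^2d\mu\in U,
\end{equation}
and \eqref{S} means that $e_n=(I-Q_{\phi_n})e_{n-1}$. Let $|e|=\sup_{\norm\phi_Y\le1}\norm{e[\phi]}_V$ be the largest singular value of $e$. By \eqref{Q},
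\begin{equation}\label{gain}
\norm{Q_\phi e}_A\sim\norm{(Ae)[\phi]}_V,\qquad \gamma(e)=\sup_\phi\norm{Q_\phi e}_A\sim|Ae| .
\end{equation}
In particular, \eqref{G} can be ensured by taking for $\phi_n$ a leading singular vector of the residual.

\begin{lemma}\label{lem:op}
One has $|e|\sim|Ae|\sim\gamma(e)$.
\end{lemma}

\begin{proof}
Multiplication by $\sum_\alpha c_\alpha(y)T_\alpha$, with scalar functions $c_\alpha$ and operators $T_\alpha$ on $V$, increases $|\cdot|$ at most by the factor $\sum_\alpha\norm{c_\alpha}_\infty\norm{T_\alpha}$. Thus $|Ae|\lesssim|e|$. For the converse, choose a finite $J$ with $\varepsilon:=\sum_{i>J}\norm{B_i}<1-\rho$. By its Chebyshev expansion, an operator-valued polynomial of degree $k$ in $y_1,\dots,y_J$ has a factor of at most $2^J(k+1)^J$ times its supremum norm. Expand $(\sum_{i\le J}y_iB_i+\sum_{i>J}y_iB_i)^k$, keeping the first sum together, and apply this to each term. The $k$-th term of the Neumann series for $A^{-1}$ then has a factor of at most $2^J(k+1)^J(\rho+\varepsilon)^k$, which is summable.
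\end{proof}

The greedy condition reduces the error as long as it is close to a fixed subspace.

\begin{lemma}\label{lem:energy}
If \eqref{G} holds and $P$ is an orthogonal projection in $V$ of rank at most $N$, then for $j\le n$,
\[
\norm{e_n}_A\le e^{-c(n-j)/N}\norm{e_j}_A+3\max_{j\le i\le n}\norm{(I-P)e_i} .
\]
\end{lemma}

\begin{proof}
Expanding $Pe$ in an orthonormal basis of the range of $P$ gives $\langle Ae,Pe\rangle\le\sqrt N|Ae|\norm e$. Hence $\norm e_A\le C\sqrt N\gamma(e)+\sqrt2\norm{(I-P)e}$. If $\norm{e_n}_A$ exceeds three times the maximum, then so do all $\norm{e_i}_A$ with $j\le i\le n$. They therefore satisfy $\gamma(e_i)^2\gtrsim\norm{e_i}_A^2/N$, and \eqref{G} gives the claim.
\end{proof}

We now turn to stronger norms. Let $X\subset V$ be a continuously embedded Hilbert space, $W$ a bounded operator from $X$ to a Hilbert space $H$, and $\tilde A$ a bounded, self-adjoint and coercive operator on $L^2(U,H)$.

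\begin{lemma}\label{lem:key}
If $e_{n-1},e_n\in L^2(U,X)$, then
\[
\norm{We_n}_{\tilde A}^2\le\norm{We_{n-1}}_{\tilde A}^2+C\,\bigl\lVert(\tilde AWe_n)[\phi_n]\bigr\rVert_H^2 ,
\]
where $C^{-1}$ is the coercivity constant of $\tilde A$.
\end{lemma}

\begin{proof}
Set $h=Wv_n$ and $b=(\tilde AWe_n)[\phi_n]$. Since $We_{n-1}=We_n+h\otimes\phi_n$,
\[
\norm{We_{n-1}}_{\tilde A}^2\ge\norm{We_n}_{\tilde A}^2+2\langle b,h\rangle+C^{-1}\norm h^2\ge\norm{We_n}_{\tilde A}^2-C\norm b^2 .\qedhere
\]
\end{proof}

The point is that for $\tilde A=A$, condition \eqref{S} turns the last term into a commutator:
\begin{equation}\label{comm}
(AWe_n)[\phi_n]=([A,W]e_n)[\phi_n]=-\sum_i[B_i,W]\,e_n[y_i\phi_n].
\end{equation}
If this is of lower order than $W$, it can be paid for by the decrease of the energy.

\begin{prop}\label{prop:boot}
Let $k\ge1$ and $s>0$ with $k<2s+1$, and let $\norm{Wv}_H\sim\norm v_X$. Assume that there are orthogonal projections $P_N$ in $V$, of rank at most $N$, with $\norm{v-P_Nv}_V\lesssim N^{-s}\norm v_X$. If a PGD sequence satisfies $e_n\in L^2(U,X)$ for $n\ge0$ and
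\begin{equation}\label{lower-order}
\bigl\lVert(\tilde AWe_n)[\phi_n]\bigr\rVert_H\lesssim|e_n|^{1/k}\norm{e_n}_{L^2(U,X)}^{1-1/k},\qquad n\geq1,
\end{equation}
then $\norm{e_n}_{L^2(U,X)}\lesssim\norm u_{L^2(U,X)}$ and $\norm{e_n}\lesssim n^{-s}\norm u_{L^2(U,X)}$.
\end{prop}

\begin{proof}
Let $E_n=\norm{e_n}_A$, $x_n=\norm{We_n}_{\tilde A}$ and $z_n=\max_{j\le n}x_j$. For small $\varepsilon>0$ and $n\ge1/\varepsilon$, Lemma \ref{lem:energy} with $N=\lceil\varepsilon n\rceil$ gives
\[
E_n\le e^{-c/(4\varepsilon)}E_{\lfloor n/2\rfloor}+C\varepsilon^{-s}z_nn^{-s}.
\]
We fix $\varepsilon$ such that the first factor is at most $3^{-s}/2$. Since $E_0\lesssim z_0$, induction yields $E_n\lesssim z_nn^{-s}$. It remains to bound $z_n$.

Lemma \ref{lem:key} gives $x_j^2\le x_{j-1}^2+C|e_j|^{2/k}x_j^{2-2/k}$. If $x_j>x_{j-1}$, we divide by $x_j^{2-2/k}$ and obtain
\[
x_j^{2/k}\le x_{j-1}^{2/k}+C|e_j|^{2/k},
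\]
which is trivial otherwise. In particular $z_1\lesssim z_0$. By Lemma \ref{lem:op} and \eqref{G}, we have $\sum_{j>n}|e_j|^2\lesssim E_n^2\lesssim z_n^2n^{-2s}$. H\"older's inequality for the sum over $n<j\le2n$ therefore gives
\[
z_{2n}^{2/k}\le z_n^{2/k}\bigl(1+Cn^{1-(2s+1)/k}\bigr).
\]
The exponent is negative, so the product of these factors over $n=1,2,4,\dots$ converges.
\end{proof}

\section{Using ordered products}

We now consider \eqref{op} with $d<\infty$ and $g\in V$. For a word $w=(i_1,\dots,i_k)$ of length $|w|=k\ge0$, let $B_w=B_{i_k}\cdots B_{i_1}$. In what follows, $N(l)$ is either $l^p$ with $p\ge1$, or $l\log l$. We say that a family $(F_w)$ in a normed space has \emph{growth $N$} if there are $K\ge1$ and subspaces $Z_l$, $l\ge2$, such that
\begin{equation}\label{growth}
\dim Z_l\le KN(l),\qquad \dist(F_w,Z_l)\le K^{|w|+1}e^{-l}\quad\text{for all }w .
\end{equation}
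For $N(l)=l^p$, this means that for some $K$ the Kolmogorov widths of $\{K^{-|w|}F_w\}$ are $O(\exp(-cn^{1/p}))$. A sufficient condition for $F_w=B_wg$ is $\dim\spn\{B_wg:|w|\le l\}\lesssim l^p$. This last property, with $p=1$, is what is proved for the $2\times2$ checkerboard in \cite[Section 4.2]{BC}.

\begin{theorem}\label{thm:main}
If $(B_wg)$ has growth $N$, then every PGD sequence satisfies
\begin{equation}\label{two}
\norm{u-u_n}\lesssim e^{-cn/N(l)}+e^{-cl^2/n},\qquad 2\le l\le n .
\end{equation}
For $N(l)=l^p$, one has
\begin{equation}\label{rates}
\norm{u-u_n}\lesssim
\begin{cases}
\exp\bigl(-cn^{(2-p)/(2+p)}\bigr)&\text{if }p<2,\\
n^{-s}\ \text{ for every $s>0$ with }s(p-2)<1&\text{if }p\ge2 .
\end{cases}
\end{equation}
\end{theorem}

We first bring the operators into nearly banded form, using a reachability Gramian as in bilinear control theory \cite{BD}. Let $V^\circ$ be the closed span of all $B_wg$. It is invariant under $A(y)$ and $A(y)^{-1}$, so by \eqref{Q} all $e_n$ belong to $L^2(U,V^\circ)$.

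\begin{lemma}\label{lem:band}
There are mutually orthogonal projections $\Pi_j$, $j\ge0$, with sum equal to the identity of $V^\circ$, such that
\begin{equation}\label{band}
\sum_{j\le l}\rank\Pi_j\lesssim N(l)\quad(l\ge2),\qquad \norm{\Pi_jB_i\Pi_{j'}}\lesssim e^{-|j-j'|},\qquad \norm{\Pi_jg}\lesssim e^{-j}.
\end{equation}
\end{lemma}

\begin{proof}
With $\kappa^2=(2dK^2)^{-1}$, define the trace class operator
\[
G=\sum_w\kappa^{2|w|}\langle\cdot,B_wg\rangle B_wg .
\]
It is injective on $V^\circ$, and after scaling $g$ we may assume $\norm G\le1$. Let $\Pi_j$ be its spectral projection for $]e^{-2(j+1)},e^{-2j}]$. By \eqref{growth}, the compression of $G$ to $Z_l^\perp$ has trace $O(e^{-2l})$, and the min-max principle gives the first bound.

By construction, $B_iGB_i\le\kappa^{-2}G$. For $v=\Pi_{j'}v$ we thus have
\[
e^{-(j+1)}\norm{\Pi_jB_iv}\le\norm{G^{1/2}B_iv}\le\kappa^{-1}e^{-j'}\norm v .
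\]
This is the second bound for $j\le j'$, and the other case follows by self-adjointness. The third bound follows from $\langle g,v\rangle^2\le\langle Gv,v\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use exponential weights in the manner of \cite{CT,Da}. For $0<\eta\le\frac12$ and $L\in\mathbb N$, let $W=\sum_je^{\eta\min\{j,L\}}\Pi_j$. The $(j,j')$ block of $[B_i,W]W^{-1}$ has norm at most $C\eta|j-j'|e^{-|j-j'|/2}$. By the Schur test,
\[
\norm{[A,W]e}\lesssim\eta\norm{We},
\]
uniformly in $L$. Since $AWu=Wg+[A,W]u$ and $\norm{Wg}\lesssim1$, there is $\eta_0\in\,]0,\frac12]$ such that $\norm{Wu}\lesssim1$ for $\eta\le\eta_0$. Lemma \ref{lem:key} and \eqref{comm} give
\[
\norm{We_n}_A^2\le\norm{We_{n-1}}_A^2+C\eta^2\norm{We_n}_A^2 .
\]
We decrease $\eta_0$ so that $C\eta_0^2\le\frac12$, iterate, and let $L\to\infty$. With $\Lambda=\sum_j(1+j)\Pi_j$, we arrive at
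\begin{equation}\label{gauss}
\norm{e^{\eta\Lambda}e_n}\lesssim e^{C_1n\eta^2},\qquad 0<\eta\le\eta_0 .
\end{equation}
Let $l\le n$ and $P=\sum_{j\le l}\Pi_j$, and take $\eta=c_1l/n$ with $c_1=\min\{\eta_0,(2C_1)^{-1}\}$. Then for all $i\le n$,
\[
\norm{(I-P)e_i}\lesssim e^{C_1n\eta^2-\eta l}\le e^{-c_1l^2/(2n)} .
\]
Lemma \ref{lem:energy} now gives \eqref{two}. The first case of \eqref{rates} follows with $l\sim n^{2/(2+p)}$.

In the second case we may assume $s\ge1/p$. Then $k=sp$ satisfies $1\le k<2s+1$. We apply Proposition \ref{prop:boot} with $W=\Lambda^k$, $X$ its domain, $H=V^\circ$ and $\tilde A=A$. The projections $P_N$ exist by the first bound in \eqref{band}, and $e_n\in L^2(U,X)$ by \eqref{gauss}. The blocks of $[B_i,\Lambda^k]\Lambda^{1-k}$ have norm at most $C(1+|j-j'|)^ke^{-|j-j'|}$, so this operator is bounded. Hence \eqref{lower-order} follows from \eqref{comm} and the inequality $\norm{\Lambda^{k-1}v}\le\norm v^{1/k}\norm{\Lambda^kv}^{1-1/k}$, applied to $v=e_n[y_i\phi_n]$.
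\end{proof}

Exchanging the two variables gives a result for arbitrary operators $B_i$.

\begin{cor}
For every problem \eqref{op} with $d<\infty$ and $g\in V$, the exact PGD satisfies \eqref{rates} with $p=d$.
\end{cor}

\begin{proof}
In the exact PGD, $\phi_n$ is also optimal for the given $v_n$, which is \eqref{S} with $V$ and $Y$ exchanged. Lemma \ref{lem:op} is symmetric in the two factors. The remaining arguments use only \eqref{band}, the form $A=I-\sum_iB_i\otimes y_i$, and the boundedness of the operators on the other factor. Let $\Pi_j$ project in $Y$ onto the polynomials of degree at most $j$ that are orthogonal to those of lower degree. Multiplication by $y_i$ is block tridiagonal for this decomposition. So \eqref{band} holds with $N(l)=l^d$, with $y_i$ in place of $B_i$ and the constant function in place of $g$.
\end{proof}

\section{Using spatial regularity}

For smooth data, the role of $p$ is taken by the spatial dimension, and the number of parameters is irrelevant.

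\begin{theorem}\label{thm:smooth}
Let $D\subset\R^m$ be bounded and smooth, let $d\le\infty$, and let $k\ge1$ be an integer with $k(m-2)<m$. Assume $\bar a\in C^k(\overline D)$, $\sum_i\norm{\psi_i}_{C^k(\overline D)}<\infty$ and $f\in L^2(U,H^{k-1}(D))$. Then every PGD sequence for \eqref{pde} satisfies
\[
\norm{u-u_n}\lesssim n^{-k/m}\norm u_{L^2(U,H^{k+1}(D))}.
\]
\end{theorem}

All $k$ are admitted for $m\le2$, the values $k=1,2$ for $m=3$, and $k=1$ in every dimension. If $\dim Y=\infty$, no method of rank $n$ has a better rate on this class. To see this, let $\xi_j$ be the Dirichlet eigenfunctions of the Laplacian, normalized in $H^1_0(D)$, and let $\varphi_j\in Y$ be orthonormal. Then $u=n^{-1/2-k/m}\sum_{j\le2n}\xi_j\otimes\varphi_j$ is bounded in $L^2(U,H^{k+1}(D))$, and its best rank-$n$ error is of order $n^{-k/m}$.

\begin{proof}
We apply Proposition \ref{prop:boot} with $s=k/m$, $X=H^{k+1}(D)\cap H^1_0(D)$ and
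\[
Wv=(\partial^\alpha\Delta v)_{|\alpha|\le k-1},
\]
with values in a product of copies of $L^2(D)$. For $\tilde A$ we take multiplication by $a(x,y)$. The projections $P_N$ are provided by the standard approximation of $H^{k+1}$ in $H^1$. Elliptic regularity \cite[Theorem 8.13]{GT} gives $\norm{Wv}\sim\norm v_X$ and shows that $A(y)$ is invertible on $X$, uniformly in $y$. Hence $u\in L^2(U,X)$, and $e_n\in L^2(U,X)$ by \eqref{Q}.

Condition \eqref{S} reads
\[
\int_U(a\,\Delta e_n+\nabla a\cdot\nabla e_n)\,\phi_n\,d\mu=0\quad\text{in }D .
\]
Applying $\partial^\alpha$, we find that $\int_Ua\,\partial^\alpha\Delta e_n\,\phi_n\,d\mu$ is a linear combination of terms
\[
\partial^\beta\bar a\;\partial^{\beta'}e_n[\phi_n]-\sum_i\partial^\beta\psi_i\;\partial^{\beta'}e_n[y_i\phi_n],\qquad|\beta|,|\beta'|\le k .
\]
Their $L^2(D)$ norms are at most $C\sup_{\norm\phi_Y\le1}\norm{e_n[\phi]}_{H^k}$. Now \eqref{lower-order} follows from the interpolation inequality $\norm v_{H^k}\lesssim\norm v_{H^1}^{1/k}\norm v_{H^{k+1}}^{1-1/k}$.
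\end{proof}

For piecewise constant coefficients, the reduction to the interface used in \cite{BC} saves one dimension.

\begin{theorem}\label{thm:incl}
Let $D\subset\R^3$ be a bounded Lipschitz domain. Let $a$ be given by \eqref{pwc}, with an interface $\Gamma\subset D$ that is a finite union of disjoint smooth closed surfaces, and let $f\in H^{-1}(D)$ be smooth near $\Gamma$. Then every PGD sequence satisfies $\norm{u-u_n}\lesssim n^{-s}$ for all $s>0$.
\end{theorem}

\begin{proof}
The space $V$ is the orthogonal sum of the spaces $H^1_0(D_j)$ and the space of piecewise harmonic functions, which we identify with $H^{1/2}(\Gamma)$. On $H^1_0(D_j)$, we have $B_i=\theta\delta_{ij}I$. On $H^{1/2}(\Gamma)$, we have $B_i=\theta(\sum_jS_j)^{-1}S_i$, where $S_j$ is the Dirichlet-to-Neumann operator of $D_j$. The $S_j$ are classical pseudodifferential operators with principal symbol $|\xi|$ on $\Gamma\cap\partial D_j$, see \cite{Ta}. Hence the $B_i$ have order zero, and $A(y)$ is elliptic and invertible on every $H^{k+1/2}(\Gamma)$.

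Let $V_0$ be the span of the components of $g$ in the spaces $H^1_0(D_j)$. For an integer $k\geq1$, set
\[
H=V_0\oplus H^{1/2}(\Gamma),\qquad X=V_0\oplus H^{k+1/2}(\Gamma),\qquad W=I\oplus(1-\Delta_\Gamma)^{k/2},\qquad\tilde A=A .
\]
The trace of $g$ on $\Gamma$ is smooth, so $u$ and all $e_n$ belong to $L^2(U,X)$. The commutators $[B_i,W]$ have order $k-1$, and \eqref{comm} gives \eqref{lower-order} as before. Since $\Gamma$ is two-dimensional, Proposition \ref{prop:boot} applies with $s=k/2$, for every $k$.
\end{proof}

\section{Using the geometry of the partition}

We next allow corners, cross points and rough loads. In this situation $u$ may have no Sobolev regularity beyond $H^1$, even within the subdomains.

\begin{theorem}\label{thm:poly}
Let $D\subset\R^2$ be a Lipschitz polygon, partitioned into polygons $D_1,\dots,D_d$. Let $a$ be given by \eqref{pwc} and let $f\in H^{-1}(D)$. Then $(B_wg)$ has growth $l\log l$, and every PGD sequence satisfies
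\[
\norm{u-u_n}\lesssim\exp\bigl(-cn^{1/3}(\log n)^{-2/3}\bigr),\qquad n\ge2 .
\]
\end{theorem}

The second claim follows from the first by \eqref{two} with $l\sim n^{2/3}(\log n)^{-1/3}$. The proof of the first takes the rest of this section. Call a family \emph{thin} if it has growth $l\log l$. This property is preserved by finite sums and by bounded linear maps. Since we can project onto gradients, it suffices to show that $(\nabla B_wg)$ is thin in $L^2(D)^2$.

We shall work in logarithmic coordinates. The use of continuation around a corner to obtain nearly exponential approximation is due to Nakatsukasa and Trefethen \cite{NT}. We need the following elementary version.

\begin{lemma}\label{lem:dyadic}
Let $b,K\ge1$. For each $l\ge2$ there is a space of dimension $O(l\log l)$ that approximates, with uniform error $O(e^{-2l})$ on $[\frac12,bl]+i[-b,b]$, every function $F$ that is holomorphic and satisfies $|F(\zeta)|\le e^{K|\zeta|}$ for $\re\zeta>\frac14$.
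\end{lemma}

\begin{proof}
Cover the rectangle by a bounded number of small squares and by $O(\log l)$ cells $[T,2T]+i[-b,b]$ with $4b\le T\le bl$. Each piece lies in a disc whose concentric double is contained in $\{\re\zeta>\frac14,\ |\zeta|\le Cl\}$. On such a piece, the Taylor polynomial of degree $M$ has error at most $2^{-M}e^{CKl}$. We use piecewise polynomials of degree $M\sim l$.
\end{proof}

\subsection{Local solutions}

Call a disc with center in $\overline D$ \emph{conical} if, inside it, $D$ and all $D_i$ are unions of sectors with apex at the center. All sufficiently small discs around a given point of $\overline D$ are conical. By adding rays, we may assume that there are at least two sectors.

\begin{lemma}\label{lem:local}
Let $\Omega$ be a conical disc and $\Omega'$ the concentric disc of half the radius. For each word $w=(i_1,\dots,i_k)$, let functions $z_0,\dots,z_k\in H^1(\Omega\cap D)$ be given that vanish on $\partial D$ and satisfy $\norm{\nabla z_j}_{L^2}\le1$ and
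\begin{equation}\label{system}
\Delta z_0=0,\qquad\Delta z_j=\dv(\psi_{i_j}\nabla z_{j-1})\quad\text{in }\Omega\cap D .
\end{equation}
Then the family of the gradients $\nabla z_k$ is thin in $L^2(\Omega'\cap D)^2$.
\end{lemma}

\begin{proof}
The vector $Z=(2^{-j}z_j)_{j=0}^k$ has bounded Dirichlet integral and solves $\dv(\mathbf a\nabla Z)=0$. Here $\mathbf a$ is a matrix that is constant on each sector, and $\mathbf a-I$ is a weighted shift of norm at most $\frac12$. All constants below are therefore independent of $w$. In the conformal coordinates $x=x_0+r_0e^{-\zeta}$, $\zeta=\tau+i\vartheta$, where $x_0$ and $r_0$ are the center and radius of $\Omega$, the sectors become half-strips in $\{\tau>0\}$. The disc $\Omega'$ corresponds to $\tau>\log2$.

Let $I(T)$ be the Dirichlet integral of $Z$ over $\{\tau>T\}$. We test the equation with $\chi(\tau)(Z-\bar Z)$, where $\chi$ increases from $0$ to $1$ on $[T,T+1]$. The constant $\bar Z$ is the mean over this slab, or zero if $x_0\in\partial D$. Poincar\'e's inequality gives $I(T+1)\le C(I(T)-I(T+1))$. By hole filling \cite{Wi},
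\begin{equation}\label{decay}
I(T)\lesssim e^{-\alpha T}\quad\text{for some }\alpha>0 .
\end{equation}

In each half-strip $Z$ is harmonic. Consider two adjacent ones, meeting at $\vartheta=0$, with restrictions $Z_\pm$ and matrices $\mathbf a_\pm$. The function $Z_+(\tau,\vartheta)-Z_-(\tau,-\vartheta)$ has zero trace on this line, and $\mathbf a_+Z_+(\tau,\vartheta)+\mathbf a_-Z_-(\tau,-\vartheta)$ has zero weak normal derivative. By odd and even reflection, $Z_+$ extends harmonically according to
\[
Z_+(\tau,-\vartheta)=(\mathbf a_++\mathbf a_-)^{-1}\bigl((\mathbf a_+-\mathbf a_-)Z_+(\tau,\vartheta)+2\mathbf a_-Z_-(\tau,-\vartheta)\bigr).
\]
At a side of $D$ we use odd reflection. Suppose all pieces have been extended to half-strips widened by $h$ on both sides. These formulas then extend them by $h+\omega$, where $\omega$ is the smallest opening angle, and the Dirichlet integrals increase by a fixed factor.

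Each piece is thus harmonic in the whole half-plane $\tau>0$, with Dirichlet integral at most $Ce^{Ch}$ over $|\vartheta|<h$. By the mean value property, its holomorphic derivative $F=\partial_\tau Z-i\partial_\vartheta Z$ satisfies $|F(\zeta)|\le Ce^{C|\zeta|}$ for $\tau>\frac14$. We approximate the last component of $F$ by Lemma \ref{lem:dyadic} for $\tau\le bl$, and by zero for $\tau>bl$. For large $b$, the $L^2$ error is $O(e^{-l})$ by \eqref{decay}. By conformal invariance, we obtain an approximation of $\nabla z_k$ with error $O(2^ke^{-l})$.
\end{proof}

\subsection{Infinite cones}

Extend the sectors of a conical disc to infinity. Let $\dot V$ be the space of functions with finite Dirichlet integral on the resulting cone, vanishing on its boundary, or taken modulo constants if the cone is the whole plane. Define $\dot B_i$ on $\dot V$ in the same way as $B_i$. We use the Mellin transform, as is classical for corner problems \cite{Ko}.

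\begin{lemma}\label{lem:cone}
For every $\dot g\in\dot V$, the family $(\dot B_w\dot g)$ is thin.
\end{lemma}

\begin{proof}
On functions supported in one sector, each $\dot B_i$ is a scalar, so these components of $\dot g$ contribute a space of fixed dimension. The orthogonal complement consists of the piecewise harmonic functions. We represent these by the Fourier transforms $c(\xi)=(c_j(\xi))$, with respect to $\tau$, of their traces on the rays. The index $j$ is cyclic for the whole plane. Otherwise, $c_j=0$ on the two boundary rays.

By separation of variables, the Dirichlet integral over the $j$-th sector, of opening $\omega_j$, is the integral over $\xi\in\R$ of
\[
c^*S_j(\xi)c=\frac\xi2\coth\Bigl(\frac{\omega_j\xi}2\Bigr)|c_j-c_{j-1}|^2+\frac\xi2\tanh\Bigl(\frac{\omega_j\xi}2\Bigr)|c_j+c_{j-1}|^2 .
\]
Let $S=\sum_jS_j$. Then $\dot B_i$ is the even matrix multiplier $b_i=\theta S^{-1}\sum_jS_j$, where the sum runs over the sectors belonging to $D_i$. It suffices to approximate the products $b_w(\xi)$ uniformly in $\xi$, in the operator norm induced by $S(\xi)$.

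For real $\xi\ge1$ we have $S(\xi)\sim\xi I$, so this norm is equivalent to the usual matrix norm. For $\re\xi>\frac14$, the above $\coth$ and $\tanh$ are bounded, have real parts bounded below by a positive constant, and converge exponentially to $1$ as $\re\xi\to\infty$. Hence $S(\xi)/\xi$ is uniformly coercive there. It follows that the $b_w$ are holomorphic, with
\[
\norm{b_w(\xi)}\le K^{|w|},\qquad\norm{b_w(\xi)-b_w(\infty)}\le K^{|w|+1}e^{-\alpha\re\xi}
\]
for some $K$ and $\alpha>0$. We use Lemma \ref{lem:dyadic} on $[1,bl]$ with $b$ large, and constant matrices beyond. The range $\xi\le-1$ follows by symmetry.

On $[-1,1]$, the matrix $S$ is analytic and positive definite if the cone has a boundary. For the whole plane, we substitute $c=\xi^{-1}\beta_0(1,\dots,1)+(0,\beta_1,\beta_2,\dots)$. In the variables $\beta$, all $S_j$ are analytic, and their sum is positive definite also at $\xi=0$. In either case, in these coordinates the $b_w$ are holomorphic and bounded by $K^{|w|}$ in a fixed neighborhood of $[-1,1]$, and polynomials of degree $O(l)$ suffice.

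We have found a space of multipliers of dimension $O(l\log l)$ with the accuracy required in \eqref{growth}. We apply them to $\dot g$ and take real parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Cover $\overline D$ by finitely many discs $\Omega_\nu$ whose concentric dilates $4\Omega_\nu$ are conical. Write $\nabla g=\sum_\nu F_\nu$ with $F_\nu\in L^2(D)^2$ supported in $\Omega_\nu$, and define $g_\nu\in V$ by $\langle g_\nu,v\rangle=\int F_\nu\cdot\nabla v$. Since $g=\sum_\nu g_\nu$, it suffices to treat one $g_\nu$. Define $\dot g_\nu$ by the same formula on the cone belonging to $4\Omega_\nu$. For $w=(i_1,\dots,i_k)$, let
\[
z_j=B_{i_j}\cdots B_{i_1}g_\nu,\qquad\dot z_j=\dot B_{i_j}\cdots\dot B_{i_1}\dot g_\nu .
\]
All these functions have gradients of norm at most $\norm{F_\nu}_{L^2}$.

The differences $z_j-\dot z_j$ solve \eqref{system} in $4\Omega_\nu\cap D$. By Lemmas \ref{lem:local} and \ref{lem:cone}, the family $(\nabla B_wg_\nu)$ is thin on $2\Omega_\nu\cap D$. The compact set $\overline D\setminus2\Omega_\nu$ is covered by finitely many discs whose doubles are conical and disjoint from $\Omega_\nu$. On each of these doubles the $z_j$ themselves solve \eqref{system}, and Lemma \ref{lem:local} applies. Adding the local spaces, restricted to disjoint pieces of $D$, completes the proof.
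\end{proof}

\section{Construction of slowly convergent sequences}

Estimate \eqref{gauss} allows part of the error to move across $\sqrt n$ blocks in $n$ steps. We now show that such a transport can occur, and that it accounts for the exponents in \eqref{rates}.

\begin{theorem}\label{thm:lower}
Let $p\ge1$, and if $p>2$ let $s>1/(p-2)$. There is a problem \eqref{op} with $d=9$ and $\rho=\frac12$, for which $(B_wg)$ has growth $l^p$ and $u\in L^2(U,V)$ has finite rank, and there is a PGD sequence with some $t>0$, such that for infinitely many $n$,
\[
\norm{u-u_n}\ge
\begin{cases}
\exp\bigl(-Cn^{(2-p)/(2+p)}\bigr)&\text{if }p<2,\\
\exp(-C\log^2n)&\text{if }p=2,\\
n^{-s}&\text{if }p>2 .
\end{cases}
\]
\end{theorem}

\subsection{The operators}

We use a graph made of complete binary trees $T_1,T_2,\dots$, where $T_j$ has $R_j$ leaves and $R_1$ is large. One leaf of $T_j$ is joined to the root of $T_{j+1}$ by a path. This path consists of $\ell_j$ segments with $L_j=\lfloor c_1\sqrt{R_j}\rfloor$ edges each, where $c_1$ is a small absolute constant. The numbers $R_j$ and $\ell_j$ are chosen at the end.

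Let $V$ have the vertices as an orthonormal basis, and let $g$ be the root of $T_1$. Color the path edges alternately by $1,2$, and the tree edges by $3,4,5$ so that adjacent edges have different colors. For $i\le5$, let $S_i$ exchange the two ends of each edge of color $i$ and fix all other vertices. Along each path, label the terminal vertices of the segments cyclically by $6,7,8$. For $i=6,7,8$, let $S_i$ be $+1$ on the vertices with label $i$ and $-1$ on all others. We set $B_i=S_i/16$ for $i\le8$, and $B_9=0$.

Under $\mu$, the vector $(y_1,\dots,y_8)$ is uniform on the $17$ points consisting of $0$ and the signed coordinate vectors, and $y_9$ is independent and uniform on $[-1,1]$. Accordingly, $Y$ is the orthogonal sum of infinite-dimensional spaces $Y_0$ and $Y_{\pm i}$, $i\le8$. We have $A=I$ on $V\otimes Y_0$ and $A=I\mp S_i/16$ on $V\otimes Y_{\pm i}$, and $\rank(u)\le17$. A unit vector in one of the $17$ spaces is called \emph{new} if it is orthogonal to everything that has occurred before.

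By the \emph{step $\phi$} we mean the map $I-Q_\phi$, with $\phi$ normalized, and its \emph{gain} is $\norm{Q_\phi e}_A$. Every step satisfies \eqref{S}. By Lemma \ref{lem:op}, it satisfies \eqref{G} if its gain is at least $c|e|$. The next lemma rests on the geometric phase of a sequence of projections, known from quantum measurement \cite{SB}.

\begin{lemma}\label{lem:gate}
Let $i\le8$, let $N$ be large, and let $\varphi,\varphi'\in Y_0$ be orthonormal and $h_\pm\in Y_{\pm i}$ be unit vectors. There is a sequence of at least $N$ and at most $CN$ steps in $\spn\{\varphi,\varphi',h_+,h_-\}$ that maps
\[
x\otimes\varphi\ \longmapsto\ \lambda\,S_ix\otimes\varphi'+\lambda'x\otimes\varphi\qquad\text{for all }x\in V,
\]
where $1-C/N\le\lambda\le1$. The numbers $\lambda,\lambda'$ and the coordinates of the steps depend only on $N$.
\end{lemma}

\begin{proof}
For $x$ in the eigenspace $S_i=\sigma\in\{\pm1\}$, a step acts on the second factor as an orthogonal projection for the metric in which $|h_\pm|^2=1\mp\sigma/16$. Let $E$ be a Euclidean plane, and let $h\perp E$ with $|h|^2=\beta$. Let $\xi\in E$ run $J$ times around the triangle with vertices $(0,0)$, $(\delta,0)$, $(0,\delta)$, starting and ending at the origin, in $N$ equal increments per side. The successive projections onto $(h+\xi)^\perp$ define a contraction $M_\beta$ of $E$.

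The normalized vectors $h+\xi$ trace a spherical triangle, whose area $\Omega_\beta$ is strictly decreasing in $\beta$. Along one side, the projections act as parallel transport on the sphere, except that the component along this side is multiplied by a product of $N$ cosines of angles $O(1/N)$. Hence $M_\beta$ is the rotation by $J\Omega_\beta$, up to an error $O(1/N)$. The difference $\Omega_{15/16}-\Omega_{17/16}$ is positive, continuous in $\delta$, and tends to zero with $\delta$. We can thus fix $J$ and $\delta$ such that it equals $\pi/(2J)$.

We perform this sequence with $h=h_+$, and then in reverse order with $h=h_-$. The resulting map on $E$ is $T_\sigma=M_{1+\sigma/16}^TM_{1-\sigma/16}$. Therefore $T_{-1}=T_1^T$, and $T_1$ is a rotation by a right angle up to $O(1/N)$. So $T_\sigma=\Sigma+\sigma\lambda\mathcal J$, where $\Sigma$ is symmetric, $\mathcal J$ is a rotation by a right angle, and $1-C/N\le\lambda\le1$. We identify $E$ with $\spn\{\varphi,\varphi'\}$ in such a way that $\varphi$ is an eigenvector of $\Sigma$ and $\varphi'=\mathcal J\varphi$.
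\end{proof}

\subsection{Three operations}

We keep the error in the form
\begin{equation}\label{state}
e=\sum_\nu a_\nu\,x_\nu\otimes\varphi_\nu+e',\qquad e'\in V\otimes Y' .
\end{equation}
Here the $x_\nu$ are distinct vertices, the amplitudes $a_\nu$ are positive, and the $\varphi_\nu\in Y_0$ are orthonormal. The space $Y'$ is orthogonal to the $\varphi_\nu$ and is spanned by finitely many vectors, each lying in one of the $17$ spaces. Steps in $Y'$ change only the \emph{remainder} $e'$, and steps orthogonal to $Y'$ leave it unchanged. Initially $u$ has this form, with one term located at $g$.

Using a new vector, we can write $\varphi_\nu$ as any normalized combination of two orthonormal vectors in $Y_0$. This splits a term into two parts without any step. In particular, we may lower an amplitude by assigning one part to the remainder. Let $a$ denote the largest amplitude.

\medskip\noindent\emph{Cleaning.} As long as $|e'|>a$, we take the step $\phi\in Y'$ that maximizes $\norm{(Ae')[\phi]}$. Its gain is at least $c|e'|\ge c|e|/2$. The energy decreases by at least $c^2a^2$ each time, so this process terminates. We clean before each of the following two operations, and may thus assume $|e'|\le a$.

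\medskip\noindent\emph{Branching.} Consider a term $a\,x\otimes\varphi$ at a tree vertex that is not a leaf. Write $\varphi=(\varphi_1+\varphi_2)/\sqrt2$, and apply Lemma \ref{lem:gate} to $\varphi_1$ and to $\varphi_2$, with new auxiliary vectors and with the colors of the edges to the two children. This produces terms of amplitude $\lambda a/\sqrt2$ at both children, and the rest is assigned to the remainder. We use a fixed $N=N_0$ such that $\lambda\ge2^{-\varepsilon}$, where $\varepsilon>0$ is chosen below.

Throughout this operation $|e|\lesssim a$. The vertex $x$ has components of equal norm in the two eigenspaces of $S_i$, so the gains are $a$ times numbers depending only on $N_0$. After omitting the steps with zero gain, \eqref{G} holds with $t$ depending only on $N_0$. Proceeding level by level, we turn one term at the root of $T_j$ into $R_j$ terms at its leaves. This takes at least $R_j-1$ steps and multiplies the amplitude by at least $R_j^{-1/2-\varepsilon}$.

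\medskip\noindent\emph{Transport.} Suppose that there are $R_j$ terms of equal amplitude $a$. One of them lies at the beginning of a segment of the path leaving $T_j$, and the others lie at the $R_j-1$ leaves of $T_j$ that are not on this path.

\begin{lemma}\label{lem:transport}
There are absolute constants $c_0,t>0$ and a sequence of at least $cR_j$ steps satisfying \eqref{G}, after which the first term lies at the end of the segment, the others lie at the same leaves, and all amplitudes equal $c_0a$.
\end{lemma}

\begin{proof}
Concatenate $L_j$ sequences from Lemma \ref{lem:gate}, following the colors of the segment, each with new auxiliary vectors. Choose $N\sim L_j$ such that $\lambda^{L_j}\ge0.99$. This gives unit vectors $\eta_1,\dots,\eta_M$ with $M\sim L_j^2$, and we fix $c_1$ so that $M\le R_j-1$. Applied to the first term, these steps give a trajectory $\bar e_k=\bar e_{k-1}-\bar v_k\otimes\eta_k$. If $\varphi$ is the last output vector, then $\bar e_M[\varphi]$ is $\lambda^{L_j}a$ times the terminal vertex of the segment. The total energy loss is at most $(1-\lambda^{2L_j})a^2$, so that
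\[
\sum_k\norm{\bar v_k}^2\le2(1-\lambda^{2L_j})a^2\le0.04\,a^2 .
\]

The gains of these steps are too small for \eqref{G}, so we combine them with steps on the leaves. Split each leaf term as $a\,z_\nu\otimes(\chi_\nu+\chi_\nu')/\sqrt2$ with orthonormal $\chi_\nu,\chi'_\nu\in Y_0$, and use the steps
\[
\phi_k=\eta_k+\chi_k,\qquad k=1,\dots,M .
\]
They do not affect the parts $z_\nu\otimes\chi_\nu'$, which we keep as the new leaf terms. They involve only $S_1$ and $S_2$, which preserve the path and fix each $z_\nu$. On the span of the $z_\nu$, the steps therefore act on the second factor alone, as orthogonal projections for the weight $1-(y_1+y_2)/16$. Hence $|e|\lesssim a$ throughout. The part $z_k\otimes\chi_k$ is unchanged before step $k$, so $\langle Ae,z_k\otimes\phi_k\rangle=a/\sqrt2$ at that time. This proves \eqref{G}.

Let $\bar e_k+r_k$ be the image of the first term under the steps $\phi_1,\dots,\phi_k$. Since $\bar e_k$ is $A$-orthogonal to $V\otimes\eta_k$ and to $V\otimes\chi_k$,
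\[
r_k=(I-Q_{\phi_k})(r_{k-1}+\bar v_k\otimes\eta_k)=(I-Q_{\phi_k})(r_{k-1}-\bar v_k\otimes\chi_k).
\]
As $r_{k-1}$ is $A$-orthogonal to $V\otimes\chi_k$, we get $\norm{r_k}_A^2\le\norm{r_{k-1}}_A^2+\norm{\bar v_k}^2$, and so $\norm{r_M}_A\le0.2\,a$.

After these steps, $x:=e[\varphi]$ thus has a coefficient of at least $a/2$ at the terminal vertex. It is supported on the leaves and on the path vertices within distance $L_j$ of the beginning of the segment. In this set, the terminal vertex is the only one carrying its label $i\in\{6,7,8\}$.

We isolate it by the single step $\phi=\varphi+\varphi'+h$, with new $\varphi'\in Y_0$ and $h\in Y_{+i}$, whose gain is at least $c\norm x\ge ca/2$. On the eigenspace $S_i=\sigma$, this step maps $\varphi$ to $\varphi-\phi/\beta_\sigma$, where $\beta_\sigma=3-\sigma/16$. The inner product of this vector with $\varphi^*=\varphi+(\beta_{-1}-1)\varphi'$ is $(\beta_\sigma-\beta_{-1})/\beta_\sigma$, which vanishes only for $\sigma=-1$. So $e[\varphi^*]$ is now a multiple of the terminal vertex, of norm at least $ca$. We keep this term and the new leaf terms, assign everything else to the remainder, and lower all amplitudes to $c_0a$.
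\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We branch through $T_1$, transport along the $\ell_1$ segments of the first path, and assign the leaf terms to the remainder. We then branch through $T_2$, and so on. This defines a PGD sequence with a fixed $t>0$. Let $n_j$ be the number of steps, and $a_j$ the amplitude, when the leaves of $T_j$ have been reached. Then
\begin{gather*}
\norm{e_{n_j}}\ge a_j\sqrt{R_j},\qquad n_j\gtrsim R_j+\ell_{j-1}R_{j-1},\\
\log\frac1{a_j}\le C\Bigl(1+\sum_{i<j}\ell_i\Bigr)+\Bigl(\frac12+\varepsilon\Bigr)\sum_{i\le j}\log R_i .
\end{gather*}

For $p\le2$, take $\varepsilon=1$, $R_{j+1}=2R_j$ and $\ell_j=\lceil R_j^{1/p-1/2}\rceil$. Then $n_j\gtrsim R_j^{1/p+1/2}$. For $p<2$ we have $\log(1/a_j)\lesssim R_j^{1/p-1/2}$, and for $p=2$ we have $\log(1/a_j)\lesssim j^2$. This gives the first two bounds.

For $p>2$, take $\ell_j=1$, and let $R_{j+1}$ be the smallest power of two that is at least $R_j^{p/2}$. Then $\sum_{i\le j}\log R_i\le\frac p{p-2}\log R_j$ and $j=o(\log R_j)$. Hence
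\[
\norm{e_{n_j}}\ge R_j^{-(1+\varepsilon p)/(p-2)-o(1)},
\]
which gives the third bound for small $\varepsilon$.

In all cases, the path leading to $T_{j+1}$ has length $\ell_jL_j\sim R_{j+1}^{1/p}$, and the $R_j$ increase at least geometrically. There are therefore $O(l^p)$ vertices within distance $l$ of $g$. Their span contains all $B_wg$ with $|w|\le l$, so that $(B_wg)$ has growth $l^p$.
\end{proof}

\section{Conclusions and outlook}

The progressive PGD converges much faster on parametric diffusion problems than the general theory of greedy algorithms predicts. The reason is the stationarity condition \eqref{S}, which keeps the errors close to spaces of low dimension. For planar problems this yields subexponential convergence on all polygonal partitions and optimal algebraic rates for smooth coefficients.

Theorem \ref{thm:lower} shows that, for the weak algorithm, the widths of the solution set alone do not determine the rate, and that the threshold $p=2$ is not an artifact of the proof. Any improvement of the exponents in \eqref{rates} for the exact PGD must use more than \eqref{G} and \eqref{S}. In particular, it remains open whether the exact PGD converges subexponentially for every problem with finitely many parameters, and we do not claim that the exponent $1/3$ in Theorem \ref{thm:poly} is optimal. Polyhedral partitions in three dimensions, and decompositions that also separate the individual parameters, are not covered by our results.

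\begin{thebibliography}{99}

\bibitem{AMCK} A. Ammar, B. Mokdad, F. Chinesta and R. Keunings, {\it A new family of solvers for some classes of multidimensional partial differential equations encountered in kinetic theory modeling of complex fluids}, J. Non-Newtonian Fluid Mech., {\bf 139}, 153--176, 2006.

\bibitem{ABCCM} M. Aza\"iez, F. Ben Belgacem, J. Casado-D\'iaz, T. Chac\'on Rebollo and F. Murat, {\it A new algorithm of proper generalized decomposition for parametric symmetric elliptic problems}, SIAM J. Math. Anal., {\bf 50}, 5426--5445, 2018. Preprint version: arXiv:1707.01492.

\bibitem{BC} M. Bachmayr and A. Cohen, {\it Kolmogorov widths and low-rank approximations of parametric elliptic PDEs}, Math. Comp., {\bf 86}, 701--724, 2017.

\bibitem{BD} P. Benner and T. Damm, {\it Lyapunov equations, energy functionals, and model order reduction of bilinear and stochastic systems}, SIAM J. Control Optim., {\bf 49}, 686--711, 2011.

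\bibitem{BCDDPW} P. Binev, A. Cohen, W. Dahmen, R. DeVore, G. Petrova and P. Wojtaszczyk, {\it Convergence rates for greedy algorithms in reduced basis methods}, SIAM J. Math. Anal., {\bf 43}, 1457--1472, 2011.

\bibitem{CEL} E. Canc\`es, V. Ehrlacher and T. Leli\`evre, {\it Convergence of a greedy algorithm for high-dimensional convex nonlinear problems}, Math. Models Methods Appl. Sci., {\bf 21}, 2433--2467, 2011.

\bibitem{CLYZ} L. Chen, Q. Li, Y. Ye and P. Zhang, {\it Convergence analysis of variable-separation-based model reduction for linear parametric partial differential equations}, arXiv:2610.34139, 2026.

\bibitem{CDS} A. Cohen, R. DeVore and C. Schwab, {\it Analytic regularity and polynomial approximation of parametric and stochastic elliptic PDE's}, Anal. Appl., {\bf 9}, 11--47, 2011.

\bibitem{CT} J. M. Combes and L. Thomas, {\it Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys., {\bf 34}, 251--270, 1973.

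\bibitem{Da} E. B. Davies, {\it Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math., {\bf 109}, 319--333, 1987.

\bibitem{DT} R. DeVore and V. Temlyakov, {\it Some remarks on greedy algorithms}, Adv. Comput. Math., {\bf 5}, 173--187, 1996.

\bibitem{FN} A. Falc\'o and A. Nouy, {\it A proper generalized decomposition for the solution of elliptic problems in abstract form by using a functional Eckart--Young approach}, J. Math. Anal. Appl., {\bf 376}, 469--480, 2011.

\bibitem{GT} D. Gilbarg and N. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, second edition, Springer, 1983.

\bibitem{KS} J. M. Klusowski and J. W. Siegel, {\it Sharp convergence rates for matching pursuit}, arXiv:2307.07679, 2023.

\bibitem{Ko} V. A. Kondrat'ev, {\it Boundary value problems for elliptic equations in domains with conical or angular points}, Trans. Moscow Math. Soc., {\bf 16}, 227--313, 1967.

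\bibitem{LLM} C. Le Bris, T. Leli\`evre and Y. Maday, {\it Results and questions on a nonlinear approximation approach for solving high-dimensional partial differential equations}, Constr. Approx., {\bf 30}, 621--651, 2009.

\bibitem{NT} Y. Nakatsukasa and L. N. Trefethen, {\it Reciprocal-log approximation and planar PDE solvers}, SIAM J. Numer. Anal., {\bf 59}, 2801--2822, 2021.

\bibitem{No} A. Nouy, {\it A generalized spectral decomposition technique to solve a class of linear stochastic partial differential equations}, Comput. Methods Appl. Mech. Engrg., {\bf 196}, 4521--4537, 2007.

\bibitem{SB} J. Samuel and R. Bhandari, {\it General setting for Berry's phase}, Phys. Rev. Lett., {\bf 60}, 2339--2342, 1988.

\bibitem{Ta} M. E. Taylor, {\it Partial Differential Equations II}, Springer, 1996.

\bibitem{Te} V. Temlyakov, {\it Weak greedy algorithms}, Adv. Comput. Math., {\bf 12}, 213--227, 2000.

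\bibitem{Wi} K.-O. Widman, {\it H\"older continuity of solutions of elliptic systems}, Manuscripta Math., {\bf 5}, 299--308, 1971.

\end{thebibliography}
\end{document}
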